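\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Db}{\overline{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The topology of the non-escaping set]{Escaping singular values and the topology of the non-escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of non-escaping points of a polynomial is connected if no critical value escapes, and is a Cantor set if all of them do. We study the corresponding question for transcendental entire functions of finite order with finitely many singular values. With no assumption on the singular orbits, we determine exactly when the non-escaping set together with infinity is disconnected, or equivalently when the escaping set is a spider's web. The condition involves only finitely many dynamic rays. It follows that the non-escaping set together with infinity is connected whenever no singular value escapes. When all singular values escape, the condition reduces to a bound on the preimages of small discs, and this answers two questions of Rempe. If, in addition, there are no asymptotic values and the local degrees are bounded, then the non-escaping set is zero-dimensional. All these results hold also for the fast escaping set.
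\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function, with Fatou set $F(f)$ and Julia set $J(f)$; see \cite{Ber} for background. This paper concerns the \emph{escaping set}
\[
I(f):=\{z\in\C: f^n(z)\to\infty \text{ as } n\to\infty\},
\]
the \emph{fast escaping set} of Bergweiler and Hinkkanen \cite{BH},
\[
A(f):=\{z\in\C:\text{for some }\ell\in\N,\ |f^{n+\ell}(z)|\ge M^n(R)\text{ for all }n\in\N\},
\]
and above all their complements. Here $M(r):=\max_{|z|=r}|f(z)|$, and $R$ is any number such that $M(r)>r$ for $r\ge R$. A survey of these sets is given in \cite{BR}.

For a polynomial, the topology of the set of non-escaping points is governed by the critical values. By a theorem of Fatou and Julia, this set is connected if no critical value escapes, and is a Cantor set if they all do. For a transcendental function the natural analogue of this set is $\Ch\setminus I(f)$. Its connectedness is tied to a structure introduced by Rippon and Stallard \cite{RS}: a connected set $E\subset\C$ is a \emph{spider's web} if $\C$ is an increasing union of bounded simply connected domains whose boundaries lie in $E$.

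We write $S(f)$ for the closure of the set of critical values and finite asymptotic values of $f$, and call its points \emph{singular values}. The function belongs to the \emph{Eremenko--Lyubich class} $\B$ if $S(f)$ is bounded, and to the \emph{Speiser class} $\Sp$ if $S(f)$ is finite. It has \emph{finite order} if $\log\log M(r)=O(\log r)$.

The study of these questions grew out of work on the endpoints of Cantor bouquet Julia sets \cite{May,AR,Evd,ER}. Evdoridou and Sixsmith \cite{ES} proved the following for functions of \emph{disjoint type}, that is, hyperbolic functions with connected Fatou set. For exponential maps it was sharpened by Lipham \cite{Lip}.

\begin{thmx}\label{thm:A}
If $f$ is of disjoint type and finite order, then $(J(f)\setminus A(f))\cup\{\infty\}$ is totally separated, and $F(f)\cup A(f)$ is a spider's web.
\end{thmx}

The separating sets in Theorem~\ref{thm:A} pass through the Fatou set. It is harder to decide when the escaping set can separate the plane on its own. Sixsmith \cite[Theorems 1.4 and 1.5]{Six} obtained the following.

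\begin{thmx}\label{thm:B}
Let $E$ be $I(f)$ or $A(f)$. Then $E$ is a spider's web if and only if it contains the boundary of a bounded open set that meets $J(f)$. This does not happen if $f\in\B$ has a finite logarithmic asymptotic value.
\end{thmx}

Sixsmith conjectured that $I(f)$ is never a spider's web when $f\in\B$. This is known to be correct under strong assumptions on the singular orbits, which force $I(f)$ to be disconnected \cite{MB,ARS}. However, Rempe \cite{Rem} used Theorem~\ref{thm:A}, together with a topological model of Pardo-Sim\'on, to disprove the conjecture.

\begin{thmx}\label{thm:C}
The set $A(\cosh)$ is a spider's web. So is $A(f)$, whenever $f\in\Sp$ has finite order, no finite asymptotic values and bounded local degrees, all its critical values lie in $A(f)$, it is strongly postcritically separated, and no two of its dynamic rays land together.
\end{thmx}

Rempe asked whether the hypothesis on landing can be omitted \cite[Question 4.3]{Rem}. More generally, he asked when $I(f)$, or $A(f)$, is a spider's web for a function $f\in\Sp$ of finite order which has no finite asymptotic values, and whose critical values lie in the set in question \cite[Question 4.4]{Rem}.

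Our main result decides when these sets are spiders' webs for \emph{every} function of finite order in the class $\Sp$. To state it we need three definitions. A \emph{ray} is a curve $g:[0,\infty)\to\C$ such that, for each $n\ge0$, the curve $f^n\circ g$ is injective and tends to infinity, and such that $f^n\to\infty$ uniformly on $g$. (These curves are often called ray tails.) A family of subsets of $\C$ is \emph{narrow} if there is $\ell\in\N$ such that
\[
|z'|\le\exp^{\ell}(|z|)
\]
whenever $z$ and $z'$ lie in the same member of the family; here $\exp^\ell$ denotes the $\ell$th iterate. Finally, a closed set $\Gamma\subset\C$ is a \emph{barrier} for $f$ if, for each $R>0$, the sets
\[
\{z\in U:|f(z)|\le R\},\qquad U\text{ a component of }\C\setminus f^{-1}(\Gamma),
\]
form a narrow family. For example, $(-\infty,-1]\cup[1,\infty)$ is a barrier for $\cosh$, since its preimage cuts the plane into horizontal strips. Note that being a barrier is a property of $f$ itself, and does not involve its iterates.

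\begin{theorem}\label{thm:main}
Let $f\in\Sp$ have finite order, and let $E$ be $I(f)$ or $A(f)$. Then the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\Ch\setminus E$ is disconnected.
\item $E$ is a spider's web.
\item Some finite union of rays in $E$ is a barrier for $f$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is essentially Theorem~\ref{thm:B}, and is included for completeness. The point is (c): a spider's web, however complicated, is always accounted for by finitely many rays. Since rays can branch only at preimages of critical points, we obtain the first half of the theorem of Fatou and Julia.

\begin{theorem}\label{thm:connected}
Let $f$ and $E$ be as in Theorem~\ref{thm:main}. If $E$ contains no singular value, then $\Ch\setminus E$ is connected, and $E$ is not a spider's web.
\end{theorem}

Thus Sixsmith's conjecture is true for these functions as long as no singular value escapes. The singular orbits may be unbounded, recurrent or dense.

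We next consider the opposite situation. We say that $f\in\Sp$ is \emph{narrow} if each singular value has a neighbourhood $\Delta$ such that the components of $f^{-1}(\Delta)$ form a narrow family. A narrow function has no finite asymptotic values. Conversely, a function with no finite asymptotic values and bounded local degrees is narrow (Lemma~\ref{lem:small}).

\begin{theorem}\label{thm:narrow}
Let $f$ and $E$ be as in Theorem~\ref{thm:main}. If $E$ is a spider's web, then $f$ is narrow. The converse holds provided that at most one singular value lies outside $E$.
\end{theorem}

This answers both of the questions of Rempe mentioned above, and shows that the last two hypotheses of Theorem~\ref{thm:C} are not needed.

\begin{remark}
Suppose that $f$ has finite order and exactly two singular values. Theorems~\ref{thm:connected} and \ref{thm:narrow} show that $E$ is a spider's web if and only if $f$ is narrow and $E$ contains one of these values.
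\end{remark}

The second half of the theorem of Fatou and Julia takes the following form. Recall that a space is \emph{zero-dimensional} if it has a basis of sets that are both open and closed; a zero-dimensional metric space is totally separated.

\begin{theorem}\label{thm:zero}
Let $f$ and $E$ be as in Theorem~\ref{thm:main}. If $f$ has no finite asymptotic values, its local degrees are bounded, and $S(f)\subset E$, then $\Ch\setminus E$ is zero-dimensional.
\end{theorem}

Finally, narrowness is a stronger condition than the absence of asymptotic values.

\begin{theorem}\label{thm:example}
There is a function $f\in\Sp$ of finite order, with no finite asymptotic values and exactly two critical values, both in $A(f)$, such that $\Ch\setminus I(f)$ is connected.
\end{theorem}

The proof that (c) implies (b) in Theorem~\ref{thm:main} adapts the method of \cite{Evd,ER,ES}, with preimages of rays in place of the Fatou set. The proof that $f$ must be narrow refines the argument of \cite{Six}. The main difficulty lies in deducing (c) from (a). With no control of the singular orbits, a ray might wind around the singular values any number of times, and its preimages would then make arbitrarily long excursions. We exclude this by a nested compactness argument, which is related to the use of Baire's theorem in \cite{FRS}. It gives a separating set in $I(f)$ which a ray cannot cross and then cross back.

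Both finite order and the finiteness of $S(f)$ are used in the proof, and we do not know whether Theorem~\ref{thm:connected} holds without them.

\subsection*{Structure}
Section~\ref{sec:prelim} contains preliminary results. In Section~\ref{sec:barriers} we show that barriers give rise to spiders' webs. In Section~\ref{sec:narrow} we show that $f$ is narrow if $I(f)$ separates the plane, and in Section~\ref{sec:rays} that rays then cannot turn back far. Theorems~\ref{thm:main}, \ref{thm:connected} and \ref{thm:narrow} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:zero} in Section~\ref{sec:zero}. Section~\ref{sec:example} gives the example in Theorem~\ref{thm:example}.

\subsection*{Notation}
From now on $f\in\Sp$ has finite order, $S:=S(f)$, and $E$ is $I(f)$ or $A(f)$. Both sets are completely invariant. We write $D(w,r)$ and $\Db(w,r)$ for open and closed discs, and $\H$ is not used; the right half-plane is denoted by $\mathbb{H}$. Hyperbolic metrics have curvature $-1$. We use the same symbol for a curve and its image, and a \emph{lift} of a curve $p$ is a curve $\gamma$ with $f\circ\gamma=p$. The letter $C$ denotes constants that may change from line to line.

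\section{Properties of functions of finite order in the Speiser class}\label{sec:prelim}
We use freely the facts that $I(f)\subset J(f)$ and that $f$ has no wandering domains \cite{EL}.

\subsection{Heights}
Define $h:[0,\infty)\to[0,\infty)$ by $h(t):=t$ for $t\le1$, and $h(t):=1+h(\log t)$ for $t\ge1$. This is an increasing homeomorphism with $h(e^t)=h(t)+1$ for $t\geq 0$. Both $h$ and $t\mapsto h(e^t)$, $t\in\mathbb{R}$, are $1$-Lipschitz. We call $h(z):=h(|z|)$ the \emph{height} of $z\in\C$, and $\sup_Yh-\inf_Yh$ the \emph{width} of a set $Y\subset\C$. So a family of sets is narrow exactly when their widths are uniformly bounded.

\begin{lemma}\label{lem:heights}
Suppose that $0<c<1$, and that $r^c\le\log\theta(r)\le r^{1/c}$ for all large $r$. Then, for all sufficiently large $r$,
\[
|h(\theta^n(r))-h(r)-n|\le1,\quad\text{for }n\ge0.
\]
\end{lemma}
\begin{proof}
Let $r$ be large, and put $s:=\log\theta(r)$. Then $\log\log s$ and $\log\log r$ differ by at most $\log(1/c)$. For $t\ge1$ the slope of $h$ at $t$ is at most $1/t$. In particular $h(t)\le1+\log t$, and so $\log\log r\ge e^{h(r)-3}$. Hence
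\[
h(\theta(r))-h(r)-1=h(\log\log s)-h(\log\log r)=O(e^{-h(r)}).
\]
The heights $h(\theta^n(r))$ therefore increase by at least $1/2$ at each step, and the sum of the errors is less than $1$.
\end{proof}

Functions in the class $\B$ have positive lower order; see \cite[Proposition 2.3]{Rem}. So the lemma applies to $M(r)$ and to $M(r/2)$. We deduce that there is a constant $C_0$ with
\begin{equation}\label{eq:upper}
h(f^n(z))\le h(z)+n+C_0,\quad\text{for }z\in\C,\ n\ge0,
\end{equation}
and that $z\in A(f)$ if and only if $h(f^n(z))-n$ is bounded below. For either choice of $E$, it follows that
\begin{equation}\label{eq:dominate}
x\in E\ \text{ and }\ \inf_n\big(h(f^n(y))-h(f^n(x))\big)>-\infty\quad\Longrightarrow\quad y\in E.
\end{equation}

If a simply connected domain $U\subset\C$ omits the point $z_*$, then its hyperbolic density is at least $1/(2|z-z_*|)$, by Koebe's theorem. Hence
\begin{equation}\label{eq:koebe}
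|h(x)-h(y)|\le2\operatorname{dist}_U(x,y)+2|z_*|,\quad\text{for }x,y\in U.
\end{equation}

\subsection{Tracts and rays}
Fix $R_0>1$ with $S\cup\{f(0)\}\subset D(0,R_0)$. The components of $\{z:|f(z)|>R_0\}$ are the \emph{tracts} of $f$, and each is bounded by a single unbounded curve. Suppose that $|f|>R_0$ on a curve from $x$ to $y$, and let $\zeta,\zeta'\in\mathbb{H}$ be the values at $x$ and $y$ of a continuous branch of $\log(f/R_0)$ along this curve. The expansion estimate \cite[Lemma 1]{EL} gives
\begin{equation}\label{eq:EL}
\big|\log|x|-\log|y|\big|\le4\pi\operatorname{dist}_{\mathbb{H}}(\zeta,\zeta').
\end{equation}

For $R>R_0$ set $J_R:=\{z:|f^n(z)|\ge R\text{ for }n\ge1\}$. We call the unbounded components of $J_R$ \emph{hairs}, and denote their union by $H$. The following combines \cite[Proposition 4.4, Theorems 4.7 and 5.6]{RRRS} with \cite[Theorem 1.2]{RRS}.

\begin{lemma}\label{lem:hairs}
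If $R$ is sufficiently large, then the following all hold.
\begin{enumerate}[\upshape(a)]
\item Each hair is a simple curve from a finite endpoint to infinity, and $f(H)\subset H$.
\item Each point of $I(f)$ is mapped into $H$ by some iterate of $f$.
\item If $z\in I(f)$ lies on a hair, then the part of the hair from $z$ to infinity is a ray. Every other point $z'$ of this ray lies in $A(f)$, and satisfies $|f^n(z')|>|f^n(z)|$ for all large $n$.
\item Along any ray $g$, a continuous argument satisfies $\arg g(t)=O(\log|g(t)|)$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

We always take $R$ this large when we refer to $H$. The set $H\cup\{\infty\}$ is the component of $J_R\cup\{\infty\}$ that contains infinity, and so it is a continuum.

\begin{lemma}\label{lem:rays}
Rays have the following properties.
\begin{enumerate}[\upshape(a)]
\item Every ray has a terminal part in $H$, and is mapped onto a terminal part of a hair by all large iterates of $f$.
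\item If $z$ precedes $z'$ on a ray, then $z'\in A(f)$, and $|f^n(z')|>|f^n(z)|$ for all large $n$. In particular, a ray that starts in $E$ lies in $E$.
\item Two rays with the same initial point coincide, provided that one of them contains no critical point of an iterate of $f$. In particular, once a ray has entered $H$ it remains there.
\item Suppose that $f$ has no finite asymptotic values. If $f^n(z)$ is the initial point of a ray $g$, then $z$ is the initial point of a ray that $f^n$ maps onto $g$. In particular, every escaping point is the initial point of a ray.
\end{enumerate}
\end{lemma}
\begin{proof}
The curves in (a) are unbounded connected subsets of $J_R$, by the definition of a ray. Part (b) then follows from Lemma~\ref{lem:hairs}. In (c), a large iterate maps both rays onto the same terminal part of a hair, and lifting is unique away from critical points; note that $H$ contains no critical points. In (d), a lift of $g$ under $f^n$ can be continued through critical points, and it cannot reach infinity at a finite parameter.
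\end{proof}

\subsection{Loops}
By a \emph{loop} we mean a compact subset of $I(f)$ whose complement is disconnected. A loop need not be a curve. The next lemma is a quantitative form of the blowing-up property of the Julia set; compare \cite[Section 2]{RS}.

\begin{lemma}\label{lem:loops}
Let $K$ be a loop. Then there are $k,n_0\in\N$, and simply connected domains $G_n$ for $n\ge n_0$, such that $\partial G_n\subset f^n(K)$ and
\[
\{z:h(z)<n-k\}\subset G_n\subset\overline{G_n}\subset\{z:h(z)<n+k\}.
\]
\end{lemma}
\begin{proof}
Let $G$ be a bounded component of $\C\setminus K$. If $G\subset F(f)$, then $G$ is a bounded Fatou component, because $\partial G\subset J(f)$. Its orbit then consists of finitely many bounded Fatou components, which is impossible since $\partial G\subset I(f)$. So $G$ meets $J(f)$.

Let $G_n$ be the union of $f^n(G)$ and its bounded complementary components. Then $\partial G_n\subset f^n(\partial G)$, and $f(G_n)\subset G_{n+1}$ by the argument principle. The upper bound follows from \eqref{eq:upper}. Given a large $r$, the blowing-up property gives $n$ with $D(0,r)\subset G_n$. Choose $x$ with $|x|=r/2$ and $|f(x)|=M(r/2)$. By \eqref{eq:EL}, the lift that starts at $x$ of one turn of the circle $\{|w|=M(r/2)\}$ lies in $D(0,r)$. Hence $D(0,M(r/2))\subset G_{n+1}$. The lower bound now follows by induction and Lemma~\ref{lem:heights}.
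\end{proof}

For large $n$, the loop $\partial G_n$ meets the boundary of a tract, where $|f|=R_0$. Hence
\begin{equation}\label{eq:noloop}
\text{no loop is mapped into $H$ by an iterate of $f$.}
\end{equation}
In particular, the union of two rays contains no Jordan curve, and so \emph{the intersection of two rays is connected or empty}.

\subsection{Lifting curves}
Suppose that $\Omega$ is a simply connected domain that contains at most one singular value $v$, and that $U$ is a component of $f^{-1}(\Omega)$. Then $U$ is simply connected, and $f:U\to\Omega$ is either equivalent to a power map, possibly of degree one, or is a universal covering of $\Omega\setminus\{v\}$. The last case occurs only if $v$ is an asymptotic value.

\begin{lemma}\label{lem:connected}
Let $\Omega'\subset\Omega$ be domains, with $\Omega$ simply connected and $\Omega\cap S\subset\Omega'$. If $U$ is a component of $f^{-1}(\Omega)$, then $U\cap f^{-1}(\Omega')$ is connected.
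\end{lemma}
\begin{proof}
There is a Jordan domain in $\Omega'$ that contains the finite set $\Omega\cap S$. Hence the map $\pi_1(\Omega'\setminus S)\to\pi_1(\Omega\setminus S)$ is surjective. So the preimage of $\Omega'\setminus S$ under the covering $f:U\setminus f^{-1}(S)\to\Omega\setminus S$ is connected. It is dense in $U\cap f^{-1}(\Omega')$.
\end{proof}

\begin{lemma}\label{lem:small}
If $f$ has no finite asymptotic values and bounded local degrees, then $f$ is narrow. If $f$ is narrow and $R>0$, then there is $\delta>0$ such that the components of the sets $f^{-1}(D(w,\delta))$, for $|w|\le R$, form a narrow family.
\end{lemma}
\begin{proof}
Suppose that $D(w,2\delta)$ contains no singular value other than possibly $w$, and that $f$ maps a component $U'$ of its preimage with degree at most $d$. Then $U'\cap f^{-1}(D(w,\delta))$ has hyperbolic diameter in $U'$ bounded in terms of $d$. So its width is bounded, by \eqref{eq:koebe}, where $z_*$ is a fixed point of the plane at which $|f|$ is large. Taking $w\in S$ gives the first claim. For the second, use the definition of narrowness when $w$ is close to $S$, and the case $d=1$ otherwise.
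\end{proof}

\begin{lemma}\label{lem:chains}
Let $\Gamma\subset\C$ be non-empty, suppose that $\Gamma\cup\{\infty\}$ is a locally connected continuum, and let $R>0$. Then there is $R'>0$ with the following property. For each $\delta>0$ there is $m\in\N$ such that any two points of $\Db(0,R)$ that lie in the same component $\Omega$ of $\C\setminus\Gamma$ can be joined in $\Omega\cap D(0,R')$ by a concatenation of at most $m$ curves of diameter less than $\delta$.
\end{lemma}
\begin{proof}
Each component $\Omega$ is simply connected and has locally connected boundary, and only finitely many components have spherical diameter greater than any given positive number \cite[Chapter VI, Theorem 4.4]{Why}.

Consider a single component $\Omega$. A Riemann map $\psi:D(0,1)\to\Omega$ extends continuously to a map $\Db(0,1)\to\Ch$. Let $Q$ be the union of the segments that join $0$ to the points of the closure of $\psi^{-1}(\Omega\cap\Db(0,R))$. Then $Q$ is compact and $\psi$ is finite on $Q$, so $\psi$ is bounded and uniformly continuous there. The images of these segments give the required curves in $\Omega$.

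All but finitely many of the components that meet $\Db(0,R)$ lie in $D(0,R+1)$, and this determines $R'$. Given $\delta$, all but finitely many of these have diameter less than $\delta$, and this determines $m$.
\end{proof}

This lemma applies to any finite union of curves that tend to infinity.

\section{Barriers and spiders' webs}\label{sec:barriers}
The following estimate is used twice. It says that a curve whose image does not wind much can gain height only by going deep into a tract.

Fix a ray $g_0$ and a number $R_1>\max\{e^e,eR_0,|g_0(0)|\}$. Let $g_1$ be the terminal part of $g_0$ that begins at its last point on the circle $\{|w|=R_1\}$.

\begin{lemma}\label{lem:key}
For each $\ell_0>0$ there are $\ell>0$ and $c\in(0,1)$ with the following property. Let $\gamma$ be a curve from $z$ to $z'$ such that
\begin{enumerate}[\upshape(i)]
\item the set of parameters $t$ with $f(\gamma(t))\in g_1$ is an interval or empty, and
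\item the set $\{x\in\gamma:|f(x)|\le R_1\}$ is empty or has width at most $\ell_0$.
\end{enumerate}
If $h(z')>h(z)+\ell$, then $|f(z')|\ge\exp(|z'|^c)$.
\end{lemma}
\begin{proof}
Put $\mu(x):=\log(e+|x|)$ and $\Lambda(x):=\log\log\max\{|f(x)|,R_1\}$. Both are at least $1$, and $\Lambda\le C\mu$ because $f$ has finite order. Also, for each constant $C$ there is $C'$ such that $\mu(x)\le C\mu(y)$ implies $h(x)\le h(y)+C'$.

Consider a subcurve of $\gamma$, from $x$ to $y$, on which $|f|\ge R_1$. Let $\zeta$ and $\zeta'$ be the values at $x$ and $y$ of a continuous branch of $\log f$ along it. By Lemma~\ref{lem:hairs}(d), a branch of the logarithm maps $g_1$ to a curve in a sector $\{|\im\xi|\le C\re\xi\}$. This curve crosses the half-plane $\{\re\xi\ge\log R_1\}$ from its boundary to infinity. If
\[
|\im\zeta-\im\zeta'|>C(\re\zeta+\re\zeta')+4\pi,
\]
then two different translates of this curve by multiples of $2\pi i$ each separate $\zeta$ from $\zeta'$ in the half-plane. This is excluded by (i). Hence $|\zeta-\zeta'|\le C\max\{\re\zeta,\re\zeta'\}$. Two points of $\mathbb{H}$ with real parts at least $1$, at Euclidean distance $a$, have hyperbolic distance at most $2\log(2+a)$. So \eqref{eq:EL} gives
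\begin{equation}\label{eq:intract}
|\mu(x)-\mu(y)|\le C\max\{\Lambda(x),\Lambda(y)\}.
\end{equation}

We claim that there is a point $\xi\in\C$ with
\begin{equation}\label{eq:xi}
h(\xi)\le h(z)+\ell_0+C\quad\text{and}\quad\mu(z')\le\mu(\xi)+C\Lambda(z').
\end{equation}
If $|f|>R_1$ on $\gamma$, then \eqref{eq:intract} gives $\mu(z')\le C\mu(z)+C\Lambda(z')$, and we choose $\xi$ with $\mu(\xi)=C\mu(z)$. Otherwise, let $y$ be the first and $\xi$ the last point of $\gamma$ at which $|f|\le R_1$. Then \eqref{eq:intract} gives $\mu(y)\le C\mu(z)$ and the second inequality in \eqref{eq:xi}. The first follows from (ii).

If $\mu(z')\le2\mu(\xi)$, then $h(z')\le h(z)+\ell_0+C$, which is excluded when $\ell$ is large. So $\mu(z')\le2C\Lambda(z')$, and hence $\log\max\{|f(z')|,R_1\}\ge|z'|^c$ with $c:=1/(2C)$. If $\ell$ is large, then $|z'|^c>\log R_1$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:web}
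If a finite union $\Gamma$ of rays in $E$ is a barrier for $f$, then $E$ is a spider's web.
\end{proposition}
\begin{proof}
The empty set is not a barrier, so we can take $g_0$ to be one of the rays of $\Gamma$. Then Lemma~\ref{lem:key} applies, with fixed $\ell$ and $c$, to every curve that avoids $f^{-1}(\Gamma)$. Choose $r_0$ large, define $s_0$ by $h(s_0)=h(r_0)+\ell+3$, and set
\[
r_{n+1}:=M(r_n),\qquad s_{n+1}:=\exp(s_n^c).
\]
By Lemma~\ref{lem:heights}, we have $h(s_n)>h(r_n)+\ell$ for all $n$. Define
\[
X:=\bigcap_{n\ge0}\{z:|f^n(z)|\ge r_n,\text{ or }f^j(z)\in\Gamma\text{ for some }1\le j\le n\}.
\]
This set is closed and does not meet $D(0,r_0)$. Each of its points lies in $A(f)$ or is eventually mapped into $\Gamma$, and so $X\subset E$. Let $G$ be the component of $\C\setminus X$ that contains $D(0,r_0)$. By Theorem~\ref{thm:B}, it is enough to show that $G$ is bounded.

Suppose not, and write $\mathcal{A}_n:=\{z:r_n\le|z|\le s_n\}$. Then $G$ contains a curve $\gamma_0\subset\mathcal{A}_0$ that joins the two boundary circles of $\mathcal{A}_0$. Assume that we have curves $\gamma_j\subset\mathcal{A}_j$, for $j\le n$, each joining the two boundary circles, with $\gamma_{j+1}\subset f(\gamma_j)$ for $j<n$. Every point of $\gamma_n$ has the form $f^n(x)$, where $f^j(x)\in\gamma_j$ for $0\le j\le n$. Since $x\notin X$, we have $f^{n+1}(x)\notin\Gamma$. So $\gamma_n$ avoids $f^{-1}(\Gamma)$. By Lemma~\ref{lem:key}, $|f|\ge s_{n+1}$ at its outer end, whereas $|f|\le r_{n+1}$ at its inner end. Hence $f(\gamma_n)$ contains a curve $\gamma_{n+1}$ of the same kind.

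By compactness, there is $x\in\gamma_0$ with $f^n(x)\in\gamma_n$ for all $n$. Then $x\in X$, which is a contradiction.
\end{proof}

\section{Functions which have a loop}\label{sec:narrow}
We first extend the second part of Theorem~\ref{thm:B}. The idea is that a long preimage of a small disc acts like a logarithmic tract, and so turns a large loop into a small one.

\begin{proposition}\label{prop:narrow}
If there is a loop, then $f$ is narrow.
\end{proposition}
\begin{proof}
Suppose that $f$ is not narrow. Then there are $v\in S$ and discs $\Delta:=D(v,\varepsilon)$ and $\Delta':=D(v,2\varepsilon)$, with $\Delta'\cap S=\{v\}$, such that the widths of the components of $f^{-1}(\Delta)$ are not uniformly bounded. We show that, for every loop $K$, there is $n\ge1$ such that $f^n(K)\cap\overline{\Delta}$ contains a loop. Repeating this, and using compactness, we obtain a point of $K$ whose orbit visits $\overline{\Delta}$ infinitely often. This is impossible, since $K\subset I(f)$.

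Let $U$ be a component of $f^{-1}(\Delta)$, and let $U'$ be the component of $f^{-1}(\Delta')$ that contains it. Let $u$ be the preimage of $v$ in $U'$, if there is one. For $x\in U\setminus\{u\}$, let $\sigma(x)$ be the lift that starts at $x$ of one turn of the circle about $v$ through $f(x)$. This circle has hyperbolic length at most $2\pi/\log2$ in $\Delta'\setminus\{v\}$. So the same bound holds for $\sigma(x)$ in $U'\setminus\{u\}$, and hence in $U'$. By \eqref{eq:koebe}, the width of $\sigma(x)$ is at most a constant $\ell$ that is independent of $U$ and $x$.

Let $k$, $n_0$ and $G_n$ be given by Lemma~\ref{lem:loops}. If we choose $U$ with sufficiently large width, then there are $n\ge n_0$ and $x,x'\in U\setminus\{u\}$ such that
\[
h(x)<n-k-\ell,\qquad h(x')>n+k+\ell,\qquad u\notin\partial G_n.
\]
Then $\sigma(x)\subset G_n$, and $\sigma(x')$ lies outside $\overline{G_n}$. The compact set $K':=f(\partial G_n\cap\overline{U})$ is contained in $f^{n+1}(K)\cap\overline{\Delta}$, and does not contain $v$.

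Suppose that $K'$ is not a loop. Then there is an arc $\beta\subset\overline{\Delta}\setminus K'$ from $\partial\Delta$ to $v$. It meets both $f(\sigma(x))$ and $f(\sigma(x'))$. So each of $\sigma(x)$ and $\sigma(x')$ contains the initial point of a lift of a terminal part of $\beta\setminus\{v\}$. These two lifts lie in $\overline{U}$, and therefore avoid $\partial G_n$. They both tend to $u$, or, if $u$ does not exist, they both tend to infinity. Either case is impossible, since one lift is inside the bounded domain $G_n$ and the other is outside it.
\end{proof}

We also need a way of recognising barriers.

\begin{lemma}\label{lem:barrier}
Suppose that $f$ is narrow, and that $\Gamma$ is a non-empty finite union of curves that tend to infinity. Then $\Gamma$ is a barrier in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item Each component of $\C\setminus\Gamma$ contains at most one singular value.
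\item There is a loop $K$ such that, for each component $\Omega$ of $\C\setminus\Gamma$ and each $n$, the set $\Omega\cap S$ lies in a single component of $\Omega\setminus f^n(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R\ge R_0$. By Lemmas~\ref{lem:small} and \ref{lem:chains}, there is $\ell$ such that any two points of $\Db(0,R)$ in the same component $\Omega$ of $\C\setminus\Gamma$ are joined in $\Omega$ by a curve whose lifts all have width at most $\ell$. Let $U$ be a component of $f^{-1}(\Omega)$, and put $U_R:=\{z\in U:|f(z)|\le R\}$.

If $\Omega\cap S=\emptyset$, then $f:U\to\Omega$ is conformal, and so $U_R$ has width at most $\ell$. Otherwise fix $v\in\Omega\cap S$. The height of each point of $U_R$ is within $\ell$ of that of a point of $U\cap f^{-1}(v)$, so it remains to bound the width of this set.

In case (i) it is a single point. In case (ii), let $k$, $n_0$ and $G_n$ be given by Lemma~\ref{lem:loops}. If the width exceeds $n_0+2k+2$, then some $\partial G_n$ separates two points of $U\cap f^{-1}(v)$. Let $\Omega'$ be the component of $\Omega\setminus f^{n+1}(K)$ that contains $\Omega\cap S$. Both points lie in $U\cap f^{-1}(\Omega')$. This set avoids $\partial G_n$, and is connected by Lemma~\ref{lem:connected}, so we have a contradiction.
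\end{proof}

\section{Rays do not turn back}\label{sec:rays}
The following is the central step in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:noreturn}
Suppose that there is a loop. Then there is $L>0$ such that $h(z')\ge h(z)-L$ whenever $z$ precedes $z'$ on a ray.
\end{proposition}

Throughout this section we assume that there is a loop. By Proposition~\ref{prop:narrow}, $f$ is narrow, and so every escaping point is the initial point of a ray.

Fix $g_0$ and $R_1$ as in Section~\ref{sec:barriers}. Then choose the number $R$ in the definition of $H$ so large that $H\cap\Db(0,R_1)=\emptyset$. Let $V$ be the component of $\C\setminus H$ that contains $\Db(0,R_1)$. It is simply connected, because $H\cup\{\infty\}$ is connected.

For a loop $K$, let $\W(K)$ be the family of all sets of the form
\[
K\cup f(K)\cup\dots\cup f^n(K)\cup Y,
\]
where $n\ge0$ and $Y$ is a finite union of compact subarcs of rays. These are compact subsets of $I(f)$, and the family is closed under finite unions.

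\begin{lemma}\label{lem:good}
There is a loop $K$ such that, for every $W\in\W(K)$, the set $W\setminus H$ contains no loop.
\end{lemma}
\begin{proof}
Suppose not, and begin with any loop $K_1$. Given a loop $K_j$, there are $n_j\ge0$, a finite union $Y_j$ of compact subarcs of rays, and a loop $K_j'$ such that
\[
K_j'\subset\Big(\bigcup_{i=0}^{n_j}f^i(K_j)\cup Y_j\Big)\setminus H.
\]
Put $X_j:=K_j'\cap\bigcup_{i=0}^{n_j}f^i(K_j)$. This compact set is disjoint from $H$, and $K'_j\subset X_j\cup Y_j$. By Lemmas~\ref{lem:rays}(a) and \ref{lem:loops}, we can choose $t_j\ge1$ such that $f^{t_j}(Y_j)\subset H$ and $f^{t_j}(K_j')$ contains a loop $K_{j+1}$. Note that $X_j\ne\emptyset$, by \eqref{eq:noloop}.

Since $H$ is forward invariant and does not meet $X_{j+1}$, we have
\[
X_{j+1}\subset\bigcup_{i=t_j}^{t_j+n_{j+1}}f^i(X_j).
\]
Let $Q_m$ be the set of points of $X_1$ whose orbits visit $X_1,\dots,X_m$ in turn, taking between $t_j$ and $t_j+n_{j+1}$ steps to pass from $X_j$ to $X_{j+1}$. The sets $Q_m$ are compact, non-empty and decreasing. If $x$ lies in all of them, then $f^t(x)\notin H$ for arbitrarily large $t$. Since $x\in I(f)$, this contradicts Lemma~\ref{lem:hairs}.
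\end{proof}

We fix this loop $K$, and write $\W:=\W(K)$. The next lemma says that a ray in $V$ cannot cross a set in $\W$ and then cross back.

\begin{lemma}\label{lem:convex}
Let $W\in\W$, and let $p\subset V$ be a compact subarc of a ray. If both endpoints of $p$ lie in the same component $V'$ of $V\setminus W$, then $p\subset V'\cup W$.
\end{lemma}
\begin{proof}
Let $x\in p\setminus W$ be a point other than the endpoints. It divides $p$ into two arcs $p_1$ and $p_2$. Join the endpoints of $p$ by a curve $q\subset V'$. Since $V$ is simply connected, there is a closed Jordan domain $\Delta\subset V$ that contains $p\cup q$. Put $Z:=W\cap\Delta$.

Suppose that a component $Z'$ of $Z$ meets both $p_1$ and $p_2$. Then $Z'$ and $p$ are continua whose intersection is disconnected, so their union separates the plane, by Janiszewski's theorem. This union is a loop in $(W\cup p)\setminus H$, contrary to Lemma~\ref{lem:good}.

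So no component of the compact set $Z$ meets both arcs. Hence $Z$ is a disjoint union of compact sets $Z_1$ and $Z_2$, with $Z_1\cap p_2=Z_2\cap p_1=\emptyset$. Neither $Z_1$ nor $Z_2$ separates $x$ from $q$ in $\Delta$. By the Phragm\'en--Brouwer property of the closed disc, their union does not do so either. Thus $x\in V'$.
\end{proof}

\begin{lemma}\label{lem:cores}
There is $\ell_0>0$ with the following property. If $p$ is a subarc of a ray, with both endpoints in $\Db(0,R_1)$, then the heights of the endpoints of any lift of $p$ differ by at most $\ell_0$.
\end{lemma}
\begin{proof}
We construct finitely many barriers, and then divide $p$ into a bounded number of arcs, each of which avoids one of these barriers or lies in a fixed compact arc.

Put $S_0:=S\setminus I(f)$. Each $W\in\W$ partitions $S_0$ according to the components of $V\setminus W$. Choose $W_0\in\W$, containing $g_0(0)$, for which the number of parts is maximal. Then every $W\in\W$ with $W\supset W_0$ gives the same partition. Let $V_1,\dots,V_s$ be the components of $V\setminus W_0$ that meet $S_0$, where possibly $s=0$.

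For $v\in S_0$, follow the straight segment from $v$ towards $g_0(0)$, and let $y_v$ be its first point in $W_0$. The half-open segments $[v,y_v)$ lie in $D(0,R_1)$, and
\[
\Sigma_i:=\bigcup_{v\in S_0\cap V_i}[v,y_v)\subset V_i,\quad\text{for }1\le i\le s.
\]
For $v\in S\cap I(f)$, put $y_v:=v$. For each $v\in S$ choose a ray $g_v$ that starts at $y_v$, and let $\Gamma_*$ be the union of these rays. By Lemma~\ref{lem:rays}(a), $\Gamma_*\setminus H$ is contained in a union $Y$ of compact initial arcs of the rays $g_v$. Choose $R_2>R_1$ with $Y\subset D(0,R_2)$, and define
\[
\Gamma_i:=\Gamma_*\cup\bigcup_{j\ne i}\Sigma_j,\quad\text{for }0\le i\le s.
\]
Each $\Gamma_i$ is a finite union of curves that tend to infinity.

We claim that each $\Gamma_i$ is a barrier. The set $\Gamma_0$ contains $S$, so Lemma~\ref{lem:barrier}(i) applies to it. For $i\ge1$, the singular values not on $\Gamma_i$ are those in $S_0\cap V_i$. For each $n$, the choice of $W_0$ shows that these values lie in a single component of $V\setminus(W_0\cup Y\cup f^n(K))$. This component is contained in $V_i$, and therefore avoids both $\Gamma_i$ and $f^n(K)$. So Lemma~\ref{lem:barrier}(ii) applies, which proves the claim.

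Now let $p$ be as in the statement. Its final point is not in $H$, and so $p\subset V$, by Lemma~\ref{lem:rays}(c). Mark the two endpoints of $p$. For each of the sets $g_v$ and $\Sigma_i$ that $p$ meets, also mark the infimum and the supremum of the parameters at which it does so. There are at most $4\#S+2$ marked points, and they all lie in $D(0,R_2)$. Let $p'$ be the open arc between two consecutive marked points.

Recall that $p\cap g_v$ is connected or empty. So either $p'$ lies in one of the arcs that make up $Y$, or $p'$ avoids $\Gamma_*$. In the first case, the lifts of $p'$ have bounded width, by Lemma~\ref{lem:small}, because each arc of $Y$ can be divided into finitely many arcs of small diameter.

Suppose then that $p'$ avoids $\Gamma_*$. If it also avoids every $\Sigma_i$, then it avoids $\Gamma_0$. If it meets $\Sigma_i$, then it lies between the two points marked for $\Sigma_i$. Lemma~\ref{lem:convex} then gives $p'\subset V_i\cup W_0$, so $p'$ avoids $\Sigma_j$ for $j\ne i$, and hence avoids $\Gamma_i$. In either case, a lift of $p'$ lies in a single complementary component of the preimage of one of our barriers, and $|f|\le R_2$ near both its ends. So the heights of its endpoints differ by a bounded amount.

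None of these bounds depends on $p$, and the lemma follows on adding them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noreturn}]
Lemma~\ref{lem:key} applies, with fixed $\ell$ and $c$, to every compact subarc $\gamma$ of a ray, traversed in either direction. Indeed, $f\circ\gamma$ is again a subarc of a ray. So (i) holds because two rays have connected intersection, and (ii) holds by Lemma~\ref{lem:cores}.

Put $\theta(r):=\exp(r^c)$. Choose $L>\ell+C_0+1$ so large that Lemma~\ref{lem:heights} applies to $\theta$ whenever $h(r)\ge L$. Suppose that $z$ precedes $z'$ on a ray $g$, and that $h(z)>h(z')+L$. We show by induction that $|f^n(z)|\ge\theta^n(|z|)$ for all $n\ge0$. If this holds for some $n$, then \eqref{eq:upper} gives
\begin{equation}\label{eq:ahead}
h(f^n(z))\ge h(z)+n-1>h(f^n(z'))+\ell.
\end{equation}
We apply Lemma~\ref{lem:key} to the arc of $f^n(g)$ from $f^n(z')$ to $f^n(z)$, and obtain $|f^{n+1}(z)|\ge\theta(|f^n(z)|)$. This completes the induction. So \eqref{eq:ahead} holds for every $n$, which contradicts Lemma~\ref{lem:rays}(b).
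\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:connected} and \ref{thm:narrow}}\label{sec:proofs}
We use the following classical criterion of Eilenberg. For distinct $v,w\in\C$, put
\[
\phi_{v,w}(z):=\frac{z-v}{z-w}.
\]
A compact set $Q\subset\Ch\setminus\{v,w\}$ fails to separate $v$ from $w$ if and only if $\phi_{v,w}$ has a continuous logarithm on $Q$. Such a logarithm extends continuously to a neighbourhood of $Q$.

Proposition~\ref{prop:noreturn} allows us to replace arbitrary separating sets by rays.

\begin{proposition}\label{prop:pairs}
Suppose that there is a loop, and let $v,w\in\C\setminus E$. If some closed subset of $\C$ that is contained in $E$ separates $v$ from $w$, then so does some finite union of rays in $E$.
\end{proposition}
\begin{proof}
Suppose that no finite union of rays in $E$ separates $v$ from $w$, and write $\phi:=\phi_{v,w}$. If $\Gamma$ is such a union, then $\phi$ has a unique continuous logarithm on the continuum $\Gamma\cup\{\infty\}$ that vanishes at infinity. By uniqueness, these logarithms agree where they overlap. Every point of $E$ lies on a ray in $E$, so together they define a function $\lambda$ on $E\cup\{\infty\}$ with $e^\lambda=\phi$. By Eilenberg's criterion, it is enough to prove that $\lambda$ is continuous.

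By Proposition~\ref{prop:noreturn}, a ray that starts close to infinity remains close to infinity. So near infinity $\lambda$ is the principal branch of $\log\phi$, and it is continuous there.

Next, let $\gamma\subset E$ be a ray and let $N\ge0$. Near each of its points, the closed set $f^{-N}(\gamma)\subset E$ is a finite union of arcs, each mapped injectively into $\gamma$ by $f^N$. By Lemma~\ref{lem:rays}(d), each of these arcs is part of a ray in $E$. Hence $\lambda$ is continuous on $f^{-N}(\gamma)\cup\{\infty\}$. It follows that
\begin{equation}\label{eq:tree}
f^{-N}(\gamma)\text{ does not separate $v$ from $w$.}
\end{equation}

Now let $x_j\to x$ in $E$, and choose rays $\gamma_j$ and $\gamma$ that start at $x_j$ and $x$ respectively. It is enough to show that $\lambda(x_j)\to\lambda(x)$ along a subsequence. So we may assume that the continua $\gamma_j\cup\{\infty\}$ converge in the Hausdorff metric of the sphere. Let $Z$ be the union of $\gamma$ with the finite part of the limit. We apply Proposition~\ref{prop:noreturn} to the rays $f^n(\gamma_j)$ and $f^n(\gamma)$, and let $j\to\infty$. This gives
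\begin{equation}\label{eq:limit}
h(f^n(y))\ge h(f^n(x))-L,\quad\text{for }y\in Z,\ n\ge0.
\end{equation}
So $Z\subset E$, by \eqref{eq:dominate}, and $f^n\to\infty$ uniformly on $Z$.

We claim that $Z$ does not separate $v$ from $w$. Otherwise, by the unicoherence of the plane, some component $Z'$ of $Z$ does so. For large $N$, the connected set $f^N(Z')$ lies in $J_R$ and meets $H$, and so it lies in a single hair. Let $y_0$ be the first point of this hair that belongs to the closure of $f^N(Z')$. Then $y_0\in E$, by \eqref{eq:limit} and \eqref{eq:dominate}. So the part of the hair beyond $y_0$ is a ray in $E$, and its preimage under $f^N$ contains $Z'$. This contradicts \eqref{eq:tree}, and proves the claim.

Hence $\phi$ has a continuous logarithm on a neighbourhood of $Z\cup\{\infty\}$, which we can take to vanish at infinity. This neighbourhood contains $\gamma$, and contains $\gamma_j$ for all large $j$. The logarithm agrees with $\lambda$ on each of these rays, and so $\lambda(x_j)\to\lambda(x)$.
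\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:web} shows that (c) implies (b). If $E$ is a spider's web, then it separates any periodic point from infinity, and so (a) holds.

Suppose that (a) holds. Then some closed subset $K$ of the sphere, with $K\subset E$, separates two points of $\Ch\setminus E$. Since $\infty\notin K$, the set $K$ is a loop, and so $f$ is narrow by Proposition~\ref{prop:narrow}.

Choose a non-empty finite union $\Gamma$ of rays in $E$ with two properties. First, $\Gamma$ contains $S\cap E$. Second, $\Gamma$ separates each pair of points of $S\setminus E$ that is separated by some finite union of rays in $E$. This is possible because $S$ is finite.

Let $v$ and $w$ be singular values in the same component $\Omega$ of $\C\setminus\Gamma$. By Proposition~\ref{prop:pairs}, they are not separated by the closed set $\Gamma\cup f^n(K)\subset E$, for any $n$. So they lie in the same component of $\Omega\setminus f^n(K)$. By Lemma~\ref{lem:barrier}(ii), $\Gamma$ is a barrier.
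\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Suppose that $S\cap E=\emptyset$, and that $\Ch\setminus E$ is disconnected. By Theorem~\ref{thm:main}, some finite union $\Gamma$ of rays in $E$ is a barrier. The set $E$ contains no critical point of any iterate of $f$. So, by Lemma~\ref{lem:rays}(c), two rays of $\Gamma$ that meet at a point coincide from that point on.

Let $v,w\in S$ be distinct. Along each ray of $\Gamma$, take the continuous logarithm of $\phi_{v,w}$ that vanishes at infinity. These logarithms agree wherever two rays meet, and so $\Gamma$ does not separate $v$ from $w$. Hence $S$ lies in a single component $\Omega$ of $\C\setminus\Gamma$.

By Lemma~\ref{lem:connected}, applied to the pair $\Omega\subset\C$, the set $f^{-1}(\Omega)$ is connected. It is therefore a single component of $\C\setminus f^{-1}(\Gamma)$. But it contains the infinitely many preimages of a point of $\Omega\setminus S$, and these form an unbounded set on which $f$ is bounded. So $\Gamma$ is not a barrier, which is a contradiction.
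\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
A spider's web contains a loop, so the first claim follows from Proposition~\ref{prop:narrow}. Conversely, suppose that $f$ is narrow and that $S\setminus E$ has at most one point. By Lemma~\ref{lem:rays}, there is a non-empty finite union of rays in $E$ that contains $S\cap E$. It is a barrier, by Lemma~\ref{lem:barrier}(i), and so $E$ is a spider's web, by Proposition~\ref{prop:web}.
\end{proof}

\section{Functions whose singular values all escape}\label{sec:zero}
\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The orbits of the singular values form a closed discrete set $P\subset E$. So $f$ has no attracting basins, parabolic basins or Siegel discs, and hence $J(f)=\C$. Let $d$ be a bound for the local degrees of $f$. An orbit passes through each critical value at most once, so the local degrees of all the iterates of $f$ are at most $d^{\#S}$.

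By Lemma~\ref{lem:small} and Theorem~\ref{thm:narrow}, $E$ contains a loop. Let $G_n$ be the domains given by Lemma~\ref{lem:loops}. Their boundaries lie in $E$, so infinity has arbitrarily small open and closed neighbourhoods in $\Ch\setminus E$.

Choose a ray from each singular value, and let $\Gamma\subset E$ be the union of these rays and all their forward images. The spherical diameters of these images tend to zero, and so $\Gamma\cup\{\infty\}$ is a locally connected continuum. It contains $P$. The set
\[
W:=\Gamma\cup\bigcup_{n\ge n_0}\partial G_n
\]
is a closed subset of $\C$ contained in $E$, and its complementary components have width at most some $\ell$.

Fix $z\in\C\setminus E$, and let $U_n$ be the component of $\C\setminus\bigcup_{j\le n}f^{-j}(W)$ that contains $z$. These are nested bounded domains whose boundaries lie in $E$. So it is enough to prove that the continuum $Z:=\bigcap_n\overline{U_n}$ is a single point. Note that $f^n(U_n)$ and $f^n(Z)$ have width at most $\ell$, for every $n$.

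Suppose first that $z\in I(f)$, so that $E=A(f)$. Then $f^n\to\infty$ uniformly on $Z$, and $Z\cap A(f)=\emptyset$, by \eqref{eq:dominate}. For large $N$, the continuum $f^N(Z)$ lies in a hair. By Lemma~\ref{lem:hairs}(c), it is a single point, and hence so is $Z$.

Suppose now that $z\notin I(f)$. Then there is $R>0$ such that $f^n(U_n)\subset\Db(0,R)$ for infinitely many $n$, and we consider only these $n$. Let $R'$ be given by Lemma~\ref{lem:chains}. Choose $\delta\in(0,1/2)$ so that each disc $D(w,2\delta)$ with $|w|\le R'$ contains at most one point of $P$, and let $m$ be the corresponding number from that lemma. The set $f^n(U_n)$ lies in a component of $\C\setminus\Gamma$, which is simply connected and contains no singular value of $f^n$. So $U_n$ lies in a domain that $f^n$ maps conformally onto this component. Hence each point of $U_n$ is joined to $z$ by a chain of at most $m$ sets, each of which is a component of some $f^{-n}(D(w,\delta))$ with $|w|\le R'$.

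Let $U$ be such a component, and let $U'$ be the component of $f^{-n}(D(w,2\delta))$ that contains it. Then $U'$ is simply connected, and $f^n:U'\to D(w,2\delta)$ is proper, of degree at most $d^{\#S}$. It follows that the hyperbolic diameter of $U$ in $U'$ is uniformly bounded; see \cite[Section 2]{CJY}. By Koebe's theorem, $U'$ contains a disc of radius $c\operatorname{diam}U$ about each point of $U$, for some fixed $c>0$. On this disc we have $|f^n|\le R'+1$.

Since $J(f)=\C$, the blowing-up property shows that the diameters of those sets $U$ that meet $D(z,1)$ tend to zero uniformly as $n\to\infty$. Applying this to the members of each chain in turn, we obtain $\operatorname{diam}U_n\to0$.
\end{proof}

\section{An example}\label{sec:example}
In this section we prove Theorem~\ref{thm:example}. Following \cite{BFR}, we use critical points of very high degree to imitate an asymptotic value.

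Choose positive even integers $d_k$ with $h(d_k)\ge k^2$, for $k\ge1$. Put $n_0:=0$ and $n_{\pm k}:=\pm(d_1+\dots+d_k)$. Let $\varphi$ be a conformal map from the upper half-plane onto
\[
\C\setminus\bigcup_{k\in\mathbb{Z}}\{x+i\pi n_k:x\le0\}
\]
that takes the positive imaginary axis to the positive real axis, with $\varphi(iy)\to+\infty$ as $y\to\infty$. By the method of MacLane and Vinberg, described in \cite[Section 5]{BFR}, the function $e^{\varphi}$ extends to an even entire function $g$ in the Laguerre--P\'olya class, with $g(0)=1$ and with the following properties. Its zeros are real points $\pm x_k$ of multiplicity $d_k$, where $0<x_1<x_2<\cdots$. Between two consecutive zeros there is exactly one critical point, at which $g=1$. There are no further critical points, and no finite asymptotic values.

Since $g$ is even and belongs to the Laguerre--P\'olya class, it has order at most two, and
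\[
g(z)=e^{-az^2}\prod_{k\ge1}\Big(1-\frac{z^2}{x_k^2}\Big)^{d_k},\quad\text{for some }a\ge0.
\]
Define $f(z):=g(iz)+b$, where $b>0$. The Taylor coefficients of $f$ are non-negative, so $f(r)=M(r)$ for $r\ge0$. We choose $b$ so large that $f(r)>r$ for all $r\ge0$. Then the two singular values of $f$, namely $b$ and $b+1$, both lie in $A(f)$.

Suppose that $f$ is narrow. The segment from $ix_k$ to $ix_{k+1}$ consists of two lifts of the interval $[b,b+1]$. So $h(x_{k+1})-h(x_k)$ is bounded, by Lemma~\ref{lem:small}, and hence $h(x_k)=O(k)$. Jensen's formula gives $d_k=O(x_k^3)$, and so $h(d_k)=O(k)$. This contradicts the choice of $d_k$.

Thus $f$ is not narrow. By Theorems~\ref{thm:main} and \ref{thm:narrow}, the set $\Ch\setminus I(f)$ is connected. \qed

\begin{thebibliography}{99}

\bibitem{AR} N. Alhabib and L. Rempe-Gillen, Escaping endpoints explode, \emph{Comput. Methods Funct. Theory} 17 (2017), 65--100.

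\bibitem{ARS} M. Alhamed, L. Rempe and D. Sixsmith, Geometrically finite transcendental entire functions, \emph{J. Lond. Math. Soc. (2)} 106 (2022), 485--527.

\bibitem{Ber} W. Bergweiler, Iteration of meromorphic functions, \emph{Bull. Amer. Math. Soc. (N.S.)} 29 (1993), 151--188.

\bibitem{BFR} W. Bergweiler, N. Fagella and L. Rempe-Gillen, Hyperbolic entire functions with bounded Fatou components, \emph{Comment. Math. Helv.} 90 (2015), 799--829.

\bibitem{BH} W. Bergweiler and A. Hinkkanen, On semiconjugation of entire functions, \emph{Math. Proc. Cambridge Philos. Soc.} 126 (1999), 565--574.

\bibitem{BR} W. Bergweiler and L. Rempe, The escaping set in transcendental dynamics, \emph{Jahresber. Dtsch. Math.-Ver.} 127 (2025), 1--141.

\bibitem{CJY} L. Carleson, P. W. Jones and J.-C. Yoccoz, Julia and John, \emph{Bol. Soc. Brasil. Mat. (N.S.)} 25 (1994), 1--30.

\bibitem{EL} A. E. Eremenko and M. Yu. Lyubich, Dynamical properties of some classes of entire functions, \emph{Ann. Inst. Fourier (Grenoble)} 42 (1992), 989--1020.

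\bibitem{Evd} V. Evdoridou, Fatou's web, \emph{Proc. Amer. Math. Soc.} 144 (2016), 5227--5240.

\bibitem{ER} V. Evdoridou and L. Rempe-Gillen, Non-escaping endpoints do not explode, \emph{Bull. Lond. Math. Soc.} 50 (2018), 916--932.

\bibitem{ES} V. Evdoridou and D. J. Sixsmith, The topology of the set of non-escaping endpoints, arXiv:1802.02738.

\bibitem{FRS} M. F\"orster, L. Rempe and D. Schleicher, Classification of escaping exponential maps, \emph{Proc. Amer. Math. Soc.} 136 (2008), 651--663.

\bibitem{Lip} D. S. Lipham, The topological dimension of radial Julia sets, arXiv:2002.00853.

\bibitem{May} J. C. Mayer, An explosion point for the set of endpoints of the Julia set of $\lambda\exp(z)$, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 177--183.

\bibitem{MB} H. Mihaljevi\'c-Brandt, Semiconjugacies, pinched Cantor bouquets and hyperbolic orbifolds, \emph{Trans. Amer. Math. Soc.} 364 (2012), 4053--4083.

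\bibitem{Rem} L. Rempe, Spiders' webs in the Eremenko--Lyubich class, arXiv:2410.20998.

\bibitem{RRS} L. Rempe, P. J. Rippon and G. M. Stallard, Are Devaney hairs fast escaping?, \emph{J. Difference Equ. Appl.} 16 (2010), 739--762.

\bibitem{RS} P. J. Rippon and G. M. Stallard, Fast escaping points of entire functions, \emph{Proc. Lond. Math. Soc. (3)} 105 (2012), 787--820.

\bibitem{RRRS} G. Rottenfusser, J. R\"uckert, L. Rempe and D. Schleicher, Dynamic rays of bounded-type entire functions, \emph{Ann. of Math. (2)} 173 (2011), 77--125.

\bibitem{Six} D. J. Sixsmith, Dynamical sets whose union with infinity is connected, arXiv:1712.08375.

\bibitem{Why} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\end{thebibliography}
\end{document}
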